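\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\eps{\epsilon}
\def\sgn{\operatorname{sgn}}
\def\osc{\operatorname{osc}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Quantum fractals in general and chaotic boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry conjectured that the uniform state in a $D$--dimensional box of any shape evolves into a fractal of dimension $D+\frac12$, which corresponds to dimension $\frac32$ along lines. We prove the upper bound $\frac32$ along almost every line in every Lipschitz box. We prove the matching lower bound in a large class of nonseparable boxes. It holds at almost every time for almost every stretching of a Sinai billiard, and at almost every time in an initial interval for the stadium and for every rational polygon. The restriction to lines is needed even for $C^\infty$ strictly convex planar boxes: we construct one in which the graph has dimension $3$.
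\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^D$, $D\ge2$, be a bounded Lipschitz domain, which we call a box. Consider
\begin{equation}\label{eq}
iu_t+\Delta u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0,\cdot)=1 .
\end{equation}
Thus $u(t)=e^{-itH}1$, where $H$ is the Dirichlet realization of $-\Delta$. We write $\rho=|u|^2$ for the density. Berry \cite{Be} conjectured that, whatever the shape of the box, the graph of $\rho(t,\cdot)$ has fractal dimension $D+\frac12$ for almost every $t$, and the graph of $\rho(\cdot,z)$ has dimension $\frac74$ for almost every $z$. The first value corresponds to dimension $\frac32$ along lines.

On an interval this is the Talbot effect. Building on \cite{Os,KR}, Rodnianski \cite{Ro} obtained the value $\frac32$ for the real and imaginary parts of the solution. The density was treated in \cite{CET} and, for general data with a jump, by Ataei \cite{At}. Nonlinear equations were studied in \cite{ET}. Erdo\u{g}an and Shakan \cite{ES} treated oblique lines and nonpolynomial dispersion, and showed that $L^4$ estimates give lower bounds for the dimension. In higher dimensions there are results on tori and spheres \cite{EHM} and on rank one symmetric spaces \cite{De}.

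All of these works start from explicit eigenfunctions and exponential sums. Neither is available in a general box. Moreover, by time $t$ a wave of frequency $N$ has been reflected about $Nt$ times, far beyond the range of semiclassical approximations. Our first result holds with no assumption on the shape.

\begin{theorem}\label{thm:upper}
Let $\Omega$ be any box and $e$ any direction. For a.e.~$t$ and a.e.~line parallel to $e$, the restriction of $u(t,\cdot)$ to the line is continuous in $\Omega$, and the graphs of $\Re u$, $\Im u$ and $\rho$ over the line have dimension at most $\frac32$.
\end{theorem}

For the lower bound we need only two facing flat pieces of the boundary, however small. Write $z=(x,y)\in\R^{D-1}\times\R$.

\begin{theorem}\label{thm:stretch}
Suppose that $\Omega$ contains a cylinder $\Xi\times(0,\ell)$, where $\Xi$ is a ball, whose ends lie on flat pieces of $\partial\Omega$. Let $\Omega_s=\{(s^{-1/2}x,y):(x,y)\in\Omega\}$. For a.e.~$s>0$ and a.e.~$t\in\R$ the solution in $\Omega_s$ has the following property. On a.e.~line, the graphs of $\Re u$, $\Im u$ and $\rho$ over every segment in the stretched cylinder have dimension exactly $\frac32$. In particular, their graphs over $\Omega_s$ have dimension at least $D+\frac12$.
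\end{theorem}

If $\Omega$ is a square with a smooth strictly convex obstacle removed, then every $\Omega_s$ is a Sinai billiard, the standard example of a chaotic system \cite{Si}.

There is also a statement for individual boxes. A \emph{beam} is a family of parallel billiard rays, indexed by a ball $\Xi$, which leave a flat piece of $\partial\Omega$ orthogonally, reflect obliquely from a common finite (possibly empty) sequence of flat pieces, and then hit a flat piece orthogonally. Let $\mathcal B$ be the open set swept by the first legs of the rays. The stadium and the Sinai billiards contain beams. So does every polygon with angles in $\pi\mathbb Q$, since there almost every ray orthogonal to a side returns orthogonally \cite{Bo}. If such a polygon is convex, the sets $\mathcal B$ cover almost all of it.

\begin{theorem}\label{thm:beam}
Let $\Omega$ be a box containing a beam, and let $f$ be $\Re u$, $\Im u$ or $\rho$.\\
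i) There is $t_0>0$ such that, for every direction $e$ not orthogonal to the first leg and a.e.~$|t|\le t_0$, the graph of $f(t,\cdot)$ has dimension exactly $\frac32$ over a set of lines parallel to $e$ of positive measure. Its graph over $\Omega$ has dimension at least $D+\frac12$.\\
ii) For every $T>0$ and a.e.~$z\in\mathcal B$ we have $f(\cdot,z)\notin B^{\frac14+}_{1,\infty}(0,T)$. Hence the graph of $f(\cdot,z)$ has dimension at least $\frac74$ whenever this function is continuous.
\end{theorem}

One might expect Theorem~\ref{thm:upper} to extend to the whole graph when the box is smooth and convex. The center of a disc is a perfect focus, as in the Pinsky phenomenon \cite{PT}, but one bad point can be ignored. The next result shows that the bad points can be dense in an open set.

\begin{theorem}\label{thm:convex}
There are a $C^\infty$ box $\Omega\subset\R^2$ with positively curved boundary and a disc $\mathcal U\subset\Omega$ such that, for a.e.~$t$, the density is essentially unbounded on every open subset of $\mathcal U$ and its graph has dimension $3$.
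\end{theorem}

Several parts of the conjecture remain open. We do not prove the lower bound for an arbitrary box, nor for large times in a prescribed stadium or polygon. We also do not prove continuity, or the upper bound $\frac74$, for time slices.

\subsection{Notation}
\begin{itemize}
\item Dimension means upper box dimension. For a subset of $\Omega\times\R$ we take the supremum over its intersections with compact subsets of $\Omega\times\R$. Lower bounds for graphs over $\Omega$ hold for every representative of the function.
\item $A\les B$ means $A=O(B)$. An exponent $c+$ stands for $c+\eps$ with any $\eps>0$, and $B^{c+}_{1,\infty}=\bigcup_{r>c}B^r_{1,\infty}$.
\item $\|\cdot\|$ is an $L^2$ norm, and $\mathrm e(\theta)=e^{2\pi i\theta}$.
\end{itemize}

\section{Overview and analytic preliminaries}

The flow conserves the $B^{1/2}_{2,\infty}$ regularity of the data. On a line this is critical for boundedness, so any power gain gives the sharp upper bound. We obtain a gain from the fractal restriction theorem of Du and Zhang \cite{DZ}, applied on short time intervals as in \cite{BGT}.

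For the lower bound we do not try to approximate $u$. We correlate its increments with a Weyl sum built from the bouncing ball quasimodes of the beam (see \cite{BZ}). This is a dual form of the $L^4$ argument in \cite{ES}. The correlation converges to a solution $U$ of the free Schr\"odinger equation on the cross section of the beam, and $u$ is fractal wherever $U\ne0$. We have no control of the boundary values of $U$, so it might vanish after a finite time. We exclude this by making the stretching parameter complex. Varying the billiard goes back to Hassell \cite{Ha}, and complexifying a positive perturbation is familiar from spectral averaging \cite{CH}.

Let $f$ be continuous on a segment, and divide the segment into intervals $I$ of length $\delta$. The number of $\delta$--boxes meeting the graph is comparable to $\delta^{-1}(1+\sum_I\osc_If)$, see \cite{DJ}. In particular,
\begin{equation}\label{osc}
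\text{dimension}<2-\gamma\quad\Longrightarrow\quad \delta^{-\gamma}\|f(\cdot+\delta)-f\|_{L^1}\to0\qquad(0<\gamma<1).
\end{equation}
Also, if a graph over $\Omega$ has dimension $\beta$, then its part over a.e.~line in a given direction has dimension at most $\beta-(D-1)$. This follows from Markov's inequality and the Borel--Cantelli lemma at dyadic scales. Thus the lower bounds $D+\frac12$ follow from the statements on lines.

Fix $S>1$ and let $\Sigma=\{0<|s|\le S,\ -\frac\pi4\le\arg s\le0\}$. For $s\in\Sigma$ let $H_s=-s\Delta_x-\partial_y^2$ be the operator defined by the form
$$q_s(f,g)=\int_\Omega s\nabla_xf\cdot\nabla_x\bar g+\partial_yf\,\partial_y\bar g,\qquad f,g\in H^1_0(\Omega).$$
For real $s$ it is the pullback of the Dirichlet Laplacian of $\Omega_s$. Since $\Im q_s(f,f)\le0$, the operators $e^{-itH_s}$, $t\ge0$, are contractions. They are holomorphic in the interior of $\Sigma$, being strong limits of the holomorphic contractions $(1+itH_s/n)^{-n}$. They are strongly continuous on $\Sigma$ by the Trotter--Kato theorem \cite{Ka}.

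\begin{lemma}\label{lem:reg}
Uniformly in $s\in\Sigma$, $t\ge0$ and $N\ge1$, we can write $e^{-itH_s}1=v+w$ with $v\in H^1_0(\Omega)$, $\Re q_s(v,v)\les N$ and $\|w\|^2\les N^{-1}$.
\end{lemma}

\begin{proof}
The function $f=\min(1,N\operatorname{dist}(\cdot,\partial\Omega))$ satisfies $\|1-f\|^2\les N^{-1}$ and $\|\nabla f\|^2\les N$. Let $r_N=(1+N^{-2}H_s)^{-1}1$. Testing the equation for $r_N$ against $r_N-f$ gives $\|1-r_N\|^2\les N^{-1}$, and hence $\|H_sr_N\|\les N^{3/2}$.

Take $N$ dyadic and $v=e^{-itH_s}r_N$. The pieces $v_M=e^{-itH_s}(r_{2M}-r_M)$ satisfy $\|v_M\|\les M^{-1/2}$ and $\|H_sv_M\|\les M^{3/2}$, so $\Re q_s(v_M,v_M)\les M$. Sum over dyadic $M<N$, adding the bounded contribution of $r_1$.
\end{proof}

For real $s$ in a compact subset of $(0,\infty)$ it follows that the part of $u$ with $H_s\ge N^2$ has norm $O(N^{-1/2})$. Consequently, increments of $u$ of size $h$ in space or $h^2$ in time have $L^2$ norm $O(h^{1/2})$.

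\begin{lemma}\label{lem:nonzero}
In any box, $u(t,z)\neq0$ for a.e.~$(t,z)$.
\end{lemma}

\begin{proof}
The function $(t-i)^{-1}u(t)$ lies in the $L^2(\Omega)$--valued Hardy space of the lower half plane. So for a.e.~$z$ it is a scalar Hardy function of $t$. It is not identically zero because $e^{-H}1>0$, and hence its boundary values are nonzero a.e. A similar argument appears in \cite{At}.
\end{proof}

\section{Results on lines in arbitrary boxes}

We use the following case of \cite[Corollary 1.7]{DZ}.

\begin{theorem}[\cite{DZ}]
Let $X\subset B(0,R)\subset\R^{D+1}$ be a union of lattice unit cubes such that each ball of radius $r\ge1$ contains $O(r^D)$ of them. If $\widehat f$ is supported in the unit ball, then $\|e^{it\Delta}f\|_{L^2(X)}^2\les R^{\frac D{D+1}+}\|f\|^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $z=(z_1,z')$ with $e$ along the first axis. The hypothesis on $X$ holds if it has one cube above each unit cube in the variables $(z',t)$. The supremum of $|e^{it\Delta}f|^2$ on a unit cube is dominated by a rapidly decaying average of its integrals over translated cubes. Choosing the cubes where the supremum in $z_1$ is attained, and rescaling, we find that
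\begin{equation}\label{dz}
\int_0^{1/M}\int_{|z'|\les1}\sup_{|z_1|\les1}|e^{it\Delta}f|^2\,dz'dt\les M^{-\frac1{D+1}+}\|f\|^2
\end{equation}
when $\widehat f$ is supported in $|\xi|\le M$.

Fix $\chi\in C_c^\infty(\Omega)$ and a small $\eps>0$. For dyadic $N$ let $u_N$ be the part of $u$ with $N\le\sqrt H<2N$, so that $\|u_N\|\les N^{-1/2}$. The low frequency part of $u$ is smooth in $\Omega$. Let $M=N^{1+\eps}$ and $v_N=P_{\le M}(\chi u_N)$, where $P_{\le M}$ is a smooth Fourier cutoff on $\R^D$. Interior regularity gives $\|\chi u_N\|_{H^k}\les N^k\|u_N\|$ for all $k$. Thus $\chi u_N-v_N=O(N^{-10})$ in $C^1$, and these differences sum to a $C^1$ function.

We have $(i\partial_t+\Delta)v_N=P_{\le M}[\Delta,\chi]u_N$, and the right side has norm $O(N^{1/2})$. Apply \eqref{dz} and Duhamel's formula on time intervals of length $1/M$, and sum over these intervals. This gives
$$\int_{|t|\le T}\int_{|z'|\les1}\sup_{|z_1|\les1}|v_N|^2\,dz'dt\les_T M\cdot M^{-\frac1{D+1}+}N^{-1}\les N^{-\frac1{D+1}+2\eps}.$$
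Let $\sigma=\frac1{4(D+1)}$. By Borel--Cantelli, for a.e.~$(t,z')$ we have
$$\sup_{|z_1|\les1}|v_N|\les N^{-\sigma},\qquad \|v_N\|_{L^2_{z_1}}\les N^{-\frac12+\eps}.$$
The first bound shows that $\chi u$ is continuous on the line.

Now divide the segment $|z_1|\les1$ into intervals $I$ of length $\delta$. By Bernstein's inequality,
$$\sum_I\osc_Iv_N\les
\begin{cases}
M\|v_N\|_{L^2_{z_1}}\les\delta^{-\frac12-2\eps},& M\le\delta^{-1},\\
\delta^{-\frac12}M^{\frac12}\|v_N\|_{L^2_{z_1}}\les\delta^{-\frac12}N^{2\eps},& M>\delta^{-1}.
\end{cases}$$
We use this for $N\le\delta^{-1/\sigma}$. For larger $N$ we use the bound $\delta^{-1}N^{-\sigma}$. Summing gives $\sum_I\osc_I(\chi u)\les\delta^{-\frac12-O(\eps)}$. Since $u$ is locally bounded on the line, the same estimate holds for $\rho$ where $\chi=1$. Letting $\eps\to0$ and exhausting $\Omega$ along sequences finishes the proof.
\end{proof}

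\section{Boxes containing a beam}

\subsection{The correlation with a Weyl sum}
Unfold the beam to the cylinder $Z=\Xi\times(0,\ell)$ and pull $u$ back to $Z$, changing its sign at each reflection. We still call the result $u$. By odd reflection it solves the Schr\"odinger equation in $Z$ with Dirichlet conditions on the two ends. We treat Theorems~\ref{thm:stretch} and \ref{thm:beam} together. In the first, there are no reflections, $u=e^{-itH_s}1$, and $s>0$ is an additional variable with Lebesgue measure. In the second, $s=1$.

Let $k_n=\pi n/\ell$ and expand
$$u(t,x,y)=\sum_{n\ge1}b_n(t,x)e^{-ik_n^2t}\sin(k_ny).$$
Then $\partial_tb_n=is\Delta_xb_n$ in $\Xi$, and Lemma~\ref{lem:reg} gives
\begin{equation}\label{bn}
\sum_{n\ge N}\|b_n(t)\|_{L^2(\Xi)}^2\les N^{-1}.
\end{equation}
The unfolded data equal $\pm1$, with jumps along the graphs of nonconstant affine functions $y_j(x)$. These jumps contribute multiples of $n^{-1}\cos(k_ny_j(x))$ to $b_n(0,x)$, which are $O(n^{-2})$ against a test function. The two ends contribute $\frac4{\pi n}$ when $n$ lies in a certain parity class. Let $\mathcal N_h$ be the set of $n$ in that class with $1\le k_nh\le2$.

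We consider the increments
$$\delta_hf(t,z)=f(t+\tau h^2,z+he)-f(t,z).$$
For lines, $\tau=0$ and $e$ is a unit vector with $e_D\ne0$. For time slices, $\tau=\frac12$ and $e=0$. Put $m(\kappa)=e^{i\kappa e_D-i\tau\kappa^2}-1$ and
$$U_h=\sum_{n\in\mathcal N_h}m(k_nh)b_n,\qquad c=\frac2\pi\int_1^2m(\kappa)\frac{d\kappa}\kappa.$$
Since $\Im m$ has constant sign on $[1,2]$, we have $|c|\sim\sup_{[1,2]}|m|>0$. By \eqref{bn}, $\|U_h(t)\|\les|c|$. Moreover $U_h(0)\to c$ weakly. Pass to a sequence $h\to0$ along which $U_h$ converges weakly in $L^2_{loc}$. The limit $U$ satisfies $\partial_tU=is\Delta_xU$ and
\begin{equation}\label{U0}
\Big|\int_\Xi(U(t,x)-c)\chi(x)\,dx\Big|\les|c||st|\,\|\Delta\chi\|,\qquad\chi\in C_c^\infty(\Xi).
\end{equation}

\begin{prop}\label{prop:corr}
Let $f$ be $\Re u$, $\Im u$ or $\rho$. If $h^{-1/2}\delta_hf\to0$ in measure on a set $E$ along this sequence, then $U=0$ a.e.~on $E$.
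\end{prop}

\begin{proof}
Let $F_h=h^{-1/2}\delta_hu$, which is bounded in $L^2_{loc}$, and let
$$\Theta_h(t,y)=h^{1/2}\sum_{n\in\mathcal N_h}e^{ik_ny-ik_n^2t}.$$
The system $n_1+n_2=n_3+n_4$, $n_1^2+n_2^2=n_3^2+n_4^2$ has only trivial solutions, so $\Theta_h$ is bounded in $L^4_{loc}$. We claim that
\begin{equation}\label{weak}
F_h\overline{\Theta_h}\rightharpoonup\frac U{2i},\qquad F_h\Theta_h\rightharpoonup0\qquad\text{in }L^{4/3}_{loc}.
\end{equation}
Both sequences are bounded in this space, so it suffices to test against $\varphi\in C_c^\infty$. Move the increment to the other factors. Translating $\varphi$ costs $O(h^{1/2})$, and therefore
$$\int F_h\overline{\Theta_h}\varphi=\sum_{n\in\mathcal N_h}m(k_nh)\sum_{n'\geq1}\int b_{n'}\,e^{i(k_n^2-k_{n'}^2)t}\sin(k_{n'}y)e^{-ik_ny}\varphi+o(1).$$
For $n'\ne n$ integrate by parts twice in $t$, using the equation for $b_{n'}$ to put all derivatives on $\varphi$. These terms total
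$$\les\sum_{n\in\mathcal N_h}\sum_{n'\ne n}|n^2-n'^2|^{-2}\les h.$$
In the diagonal terms, $\sin(k_ny)e^{-ik_ny}=\frac1{2i}(1-e^{-2ik_ny})$, and the oscillating part is negligible. This proves the first limit. For the second, the time frequencies are $k_n^2+k_{n'}^2$ and there are no diagonal terms.

We may assume that $E$ is compact and $u$ is bounded on $E$. We have
$$h^{-1/2}\delta_h\rho=2\Re(\bar uF_h)+h^{1/2}|F_h|^2,$$
and the last term tends to zero in $L^1$. So in all three cases $\Re(\zeta F_h)\to0$ in measure on $E$, where $\zeta$ is $1$, $-i$ or $\bar u$. Being bounded in $L^2(E)$, it tends to zero in $L^{4/3}(E)$. Hence $2\Re(\zeta F_h)\overline{\Theta_h}\to0$ in $L^1(E)$. By \eqref{weak} its weak limit is $\zeta U/(2i)$. Lemma~\ref{lem:nonzero} gives $U=0$ a.e.~on $E$.
\end{proof}

Apply this in a countable base of cubes in $\mathcal B$ with an edge parallel to $e$. In each cube take for $E$ the union of those segments on which $h^{-1/2}\delta_hf\to0$ in $L^1$. With \eqref{osc} and Theorem~\ref{thm:upper} we obtain the following.

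\begin{cor*}\end{cor*}
\vspace{-\baselineskip}
\begin{prop}\label{prop:lines}
For a.e.~choice of the parameters and of a line parallel to $e$, the graph of $f$ has dimension $\frac32$ over every segment of the line in $\mathcal B$ on which $U$ is not zero a.e.
\end{prop}

\subsection{Results for a fixed box}
\begin{proof}[Proof of Theorem~\ref{thm:beam}]
Fix $\chi$ with nonzero integral. By \eqref{U0}, $U(t,\cdot)\not\equiv0$ for $|t|\le t_0$, with $t_0$ independent of $e$. Part i) now follows from Proposition~\ref{prop:lines}.

Suppose that ii) fails on a set of positive measure. There $h^{-1/2}\delta_hf\to0$ in $L^1_{loc}(0,T)$. By Proposition~\ref{prop:corr}, $U$ vanishes on $(0,T)\times E'$ for some $E'\subset\Xi$ of positive measure. Take $\varphi\in C_c^\infty(0,T)$ in the Gevrey class of order $\frac32$, and set $V=\int U\varphi\,dt$. The equation gives $\|\Delta^kV\|\le C^{k+1}(k!)^{3/2}$, so $V$ is real analytic \cite{KN}. It vanishes on $E'$, hence on $\Xi$. Such $\varphi$ are dense, so $U=0$ on $(0,T)\times\Xi$. This contradicts \eqref{U0}. The last assertion of ii) follows from \eqref{osc}.
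\end{proof}

\subsection{Results for all times}
\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
Since $u(-t)=\overline{u(t)}$, it suffices to consider $0<t<T$ and $0<s<S$. Fix $e$ with $e_D\neq0$. The definitions of $b_n$ and $U_h$, the equation for $b_n$, and the bound \eqref{bn} all remain valid for complex $s\in\Sigma$, by Lemma~\ref{lem:reg}. Thus $U_h$ is a uniformly bounded holomorphic function of $s$ with values in $\mathcal H=L^2((0,T)\times\Xi)$, continuous up to the segment $(0,S)$.

Identify the interior of $\Sigma$ conformally with the disc. Choose the sequence $h\to0$ so that $U_h\rightharpoonup U$ in the Hardy space $H^2(\mathcal H)$. The boundary values on $(0,S)$ then converge weakly, so Proposition~\ref{prop:lines} applies to $U$. The values at interior points also converge weakly, so \eqref{U0} holds there. In particular $U(\cdot,\cdot;s)\rightharpoonup c$ in $\mathcal H$ as $s\to0$ through the interior.

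For a.e.~$(t,x)$, the function $s\mapsto U(t,x;s)$ is a scalar Hardy function. The set of $(t,x)$ for which it vanishes identically is null, because $c\ne0$. Hence its boundary values are nonzero a.e., that is, $U\ne0$ for a.e.~$(s,t,x)$. Stretching preserves lines and dimensions, so Proposition~\ref{prop:lines} and Fubini's theorem in $e$ complete the proof.
\end{proof}

\section{Smooth convex boxes}

In this section $D=2$, points are denoted by $x$, and all boxes are smooth with positively curved boundary. A \emph{resonator} with focus $x_0\in\Omega$ is a smooth family of billiard paths $p_0(s),\dots,p_m(s)\in\partial\Omega$, for $s$ near $s_0$, with the following properties. Here $\omega_j$ is the unit direction from $p_{j-1}$ to $p_j$.
\begin{itemize}
\item[(a)] The paths are normal to $\partial\Omega$ at $p_0$ and $p_m$. These two points differ from each other and from all other $p_j$.
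\item[(b)] The derivatives $p_j'$ and $\omega_j'$ do not vanish.
\item[(c)] For some $j_*$, all the chords $[p_{j_*-1},p_{j_*}]$ pass through $x_0$.
\end{itemize}

\begin{prop}\label{prop:res}
Given a resonator, there are arbitrarily short arcs $\Gamma_j$ around $p_j(s_0)$, and an arbitrarily $C^\infty$--small perturbation supported inside $\Gamma_m$, with the following property. In any box whose boundary contains $\Gamma_0,\dots,\Gamma_{m-1}$ and the perturbed $\Gamma_m$, for a.e.~$t$ the solution is not essentially bounded in any neighborhood of $x_0$.
\end{prop}

We prove this in the next two subsections. The quasimodes are a degenerate version of the classical ones for stable periodic rays \cite{La}.

\subsection{Quasimodes}
Restrict $s$ to a short compact interval $I$ around $s_0$. Let $S_j(s)$ be the length of the path from $p_0$ to $p_j$, so that $S_j'=\omega_j\cdot p_j'$. The total length $L=S_m$ and the length $d$ from $p_0$ to $x_0$ are constant. For $0<j<m$ we have $S_j'\ne0$, since a normal reflection would make the path retrace itself, contrary to (a). For $a\in C_c^\infty(I)$ set
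$$\Phi_j=(x-p_j(s))\cdot\omega_j(s)+S_j(s),\qquad W_ja(x)=\Big(\frac k{2\pi}\Big)^{\frac12}\int e^{ik\Phi_j}|\omega_j'|^{\frac12}a\,ds.$$
Then $(\Delta+k^2)W_ja=0$ in $\R^2$. The phase is stationary exactly when $x$ lies on the line of the $j$th chord, and there it equals the path length.

By convexity, the trace of $W_ja$ on the boundary is negligible except near $p=p_j(s)$ (sign $+$) and $p=p_{j-1}(s)$ (sign $-$). At these points $q_j^\pm:=\partial_s^2\Phi_j=-p'\cdot\omega_j'\neq0$. Stationary phase \cite[Theorem 7.7.5]{Ho} gives
\begin{equation}\label{sp}
W_ja(p)=e^{ik\Phi_j+\frac{i\pi}4\sgn q_j^\pm}\,|p'\wedge\omega_j|^{-\frac12}\big(a+ik^{-1}D_j^\pm a+O(k^{-2})\big).
\end{equation}
Here $D_j^\pm$ is a \emph{real} second order operator with leading coefficient $1/(2q_j^\pm)$, and the error depends on finitely many derivatives of $a$.

Let $\mathcal D=\sum_j(D_j^+-D_j^-)$, with leading coefficient $B$. Moving the last mirror a constant distance $r$ along the rays replaces $L$ by $L+r$ and $q_m^+$ by $q_m^+-r|\omega_m'|^2$. After a small move of this kind, and after shrinking $I$, we may assume that $B\ne0$ on $I$ and that $d/L$ is irrational. Let $\varepsilon=\sgn B$. Then $\mathcal A=-\varepsilon\mathcal D$ is a Sturm--Liouville operator, symmetric with respect to a smooth positive weight.

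Choose closed intervals $I\Supset I_1\Supset I_2\Supset\cdots$ whose intersection $I_\infty$ has positive length. Let $b_\infty\ge0$ be the normalized Dirichlet ground state of $\mathcal A$ on $I_\infty$, extended by zero, with eigenvalue $\nu$. We claim that there are $V_i\in C_c^\infty(I)$ vanishing on $I_{i+1}$, and real $b_{i,\sigma}\in C_c^\infty(I_i)$ depending smoothly on $\sigma\in[1,2]$, such that
\begin{equation}\label{mode}
\sup_\sigma\big(\|(\mathcal A+\sigma^2V_i-\nu)b_{i,\sigma}\|+\|b_{i,\sigma}-b_\infty\|\big)\to0\qquad(i\to\infty).
\end{equation}
Indeed, take a potential which vanishes on $I_{i+1}$ and is positive on the rest of $I_i$. As its coupling constant tends to infinity, the Dirichlet ground state on $I_i$ converges in $H^1$ to that of $I_{i+1}$, and so does the eigenvalue. This follows from weak compactness and convergence of the energies. Multiplying by a cutoff equal to $1$ near $I_{i+1}$ therefore produces an error tending to zero in $L^2$. Finally, the ground state and eigenvalue of $I_{i+1}$ converge to $b_\infty$ and $\nu$.

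Choose $N_i$ so rapidly increasing that $N_{i+1}\geq N_i^{10}$, that each fixed derivative of $V_i$ and $b_{i,\sigma}$ is $O(N_i^{0+})$, and that $V=-\varepsilon\sum_iN_i^{-2}V_i$ is small in $C^\infty$. The perturbation in Proposition~\ref{prop:res} replaces $p_m$ by $p_m+V\omega_m$. On $I_i$ we have $V=-\varepsilon N_i^{-2}V_i+O(N_i^{-10})$ in $C^1$.

From now on $N=N_i$, and $o(1)$ refers to $i\to\infty$. For $\tilde k\in[N,2N]$ let $\sigma=\tilde k/N$, $b=b_{i,\sigma}$ and $k^2=\tilde k^2+2\varepsilon\nu/L$. Define
\begin{align*}
a_1&=ie^{-\frac{i\pi}4\sgn q_1^-}(1-ik^{-1}D_1^-)b,\\
a_{j+1}&=-e^{\frac{i\pi}4(\sgn q_j^+-\sgn q_{j+1}^-)}(1-ik^{-1}D_{j+1}^-)(1+ik^{-1}D_j^+)a_j .
\end{align*}
By \eqref{sp} and the law of reflection, the traces of $W_ja_j$ and $W_{j+1}a_{j+1}$ cancel on the $j$th arc up to $O(N^{-2+})$. With the same error, the trace of $W_1a_1$ on the first arc is $i|p_0'|^{-1/2}b$, and that of $W_ma_m$ on the last arc is
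$$ie^{i(\tilde kL+\kappa)}|p_m'|^{-\frac12}\big(b+ik^{-1}(\mathcal D+k^2V+\varepsilon\nu)b\big)$$
for a constant $\kappa\in\frac\pi2\Z$.

Take $\tilde k=\tilde k_n=(\pi n-\kappa)/L$, write $k_n$ for the corresponding $k$, and let $v_n=\Re\sum_jW_ja_j$. Then \eqref{mode} gives
\begin{equation}\label{qm}
(\Delta+k_n^2)v_n=0,\qquad\|v_n\|_{L^2(\partial\Omega)}=o(N^{-1}).
\end{equation}
Next, $\int_\Omega v_n=-k_n^{-2}\int_{\partial\Omega}\partial_{\mathbf n}v_n$, and $\nabla W_ja=ikW_j(\omega_ja)$. On the intermediate arcs the leading terms oscillate, since $S_j'\ne0$. Hence only the ends contribute:
\begin{equation}\label{mean}
\int_\Omega v_n=-\tilde k_n^{-1}\big(A_0-(-1)^nA_m+o(1)\big),\qquad A_j=\int|p_j'|^{\frac12}b_\infty\,ds>0 .
\end{equation}

\subsection{Results at the focus}
Fix a nonzero $w\ge0$ in $C_c^\infty(1,2)$, and let
$$\psi=\sum_nc_nv_n,\qquad c_n=N^{\frac12}w(\tilde k_n/N)e^{-i\tilde k_nd}.$$
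We first show that $\psi$ concentrates at $x_0$. Poisson summation in $n$ produces integrals in $(\tilde k,s)$ with phases $\tilde k(\pm\Phi_j-d+2Ll)$, $l\in\Z$. For $x\in\overline\Omega$, a stationary point requires $x$ to be on a chord, with path length $\Phi_j\equiv\pm d\pmod{2L}$. This occurs only for the sign $+$, $j=j_*$ and $l=0$. All other terms sum to $O(N^{-10})$.

In the remaining term $\Phi_{j_*}=d+(x-x_0)\cdot\omega_{j_*}$. The substitution $\xi=k\omega_{j_*}(s)/N$ turns this term into $N^2\Psi_i(N(x-x_0))$. The functions $\widehat{\Psi_i}$ are supported in a fixed annulus and converge in $L^2$ to $\widehat\Psi$, where
$$\widehat\Psi(r\omega_{j_*}(s))=Cw(r)\,r^{-\frac12}|\omega_{j_*}'(s)|^{-\frac12}b_\infty(s).$$
Therefore, with $\Psi^N=N^2\Psi(N(\cdot-x_0))$,
\begin{equation}\label{hm1}
\|\psi-\Psi^N\|_{H^{-1}(\Omega)}=o(1).
\end{equation}
Since $\widehat\Psi$ is Lipschitz and piecewise smooth, it lies in $H^{5/4}$. Thus $\Psi\in L^1$, and $\Psi^N\to0$ in $L^2$ outside each neighborhood of $x_0$. If $u(t)$ is essentially bounded near $x_0$, then $\int u(t)\Psi^N$ stays bounded. We show that for a.e.~$t$ it does not.

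Let $\phi_j$ be a real orthonormal basis of eigenfunctions, with eigenvalues $\lambda_j$, and let $C_r=\{j:r\le\sqrt{\lambda_j}<r+1\}$. We need two estimates:
\begin{align}
\sum_{j\in C_r}\Big|\int_{\partial\Omega}g\,\partial_{\mathbf n}\phi_j\Big|^2&\les(1+r)^2\|g\|_{L^2(\partial\Omega)}^2,\label{rel}\\
\Big\|\sum_j\alpha_je^{-i\lambda_jt}\Big\|_{L^2(-T,T)}^2&\les_T\sum_r\Big(\sum_{j\in C_r}|\alpha_j|\Big)^2.\label{ls}
\end{align}
The second holds because eigenvalues in nonadjacent clusters differ by at least $1$. For the first (see also \cite{BH}), place the origin in $\Omega$ and let $f$ be a real combination of the $\phi_j$, $j\in C_r$. Rellich's identity reads $\int_{\partial\Omega}(x\cdot\mathbf n)|\partial_{\mathbf n}f|^2=2\int_\Omega\Delta f\,x\cdot\nabla f$. Since $\|(\Delta+r^2)f\|\les(1+r)\|f\|$, the right side is $O((1+r)^2\|f\|^2)$. Duality gives \eqref{rel}.

Let $\mu_j=\int\phi_j=-\lambda_j^{-1}\int_{\partial\Omega}\partial_{\mathbf n}\phi_j$. By \eqref{rel}, $\sum_{C_r}\mu_j^2\les(1+r)^{-2}$. With \eqref{ls} this yields
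\begin{equation}\label{kato}
\Big\|\int u(t)f\Big\|_{L^2(-T,T)}\les\|f\|_{H^{-1}(\Omega)}.
\end{equation}
By Green's formula, $(\lambda_j-k_n^2)\int v_n\phi_j=\gamma_{nj}:=-\int_{\partial\Omega}v_n\partial_{\mathbf n}\phi_j$. Hence
$$\int u(t)\psi-\sum_nc_ne^{-ik_n^2t}\int v_n=\sum_{n,j}c_n\mu_j\gamma_{nj}\frac{e^{-i\lambda_jt}-e^{-ik_n^2t}}{\lambda_j-k_n^2}.$$
By \eqref{qm} and \eqref{rel}, $\sum_{j\in C_r}|\mu_j\gamma_{nj}|=o(N^{-1})$ uniformly in $r$ and $n$. The terms with $|r-k_n|>2$ therefore contribute
$$\les\sum_n\frac{|c_n|}N\sum_{|r-k_n|>2}\frac1{|r-k_n|(r+N)}\les N^{-\frac12}\log N.$$
In the other terms write the fraction as $-ie^{-i\lambda_jt}\int_0^te^{i(\lambda_j-k_n^2)t'}dt'$. Each cluster now involves $O(1)$ values of $n$. By Minkowski's inequality and \eqref{ls}, the $L^2(-T,T)$ norm of these terms is $o(N^{-1})(\sum|c_n|^2)^{1/2}=o(1)$.

Combine this with \eqref{mean}, \eqref{hm1} and \eqref{kato}. The errors in \eqref{mean} contribute $o(1)$ in $L^2_t$ because the $k_n^2$ are separated. Writing $\tilde k_n=\pi l/(2L)$ with $l\in\Z$, we obtain
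\begin{equation}\label{theta}
\Big|\int u(t)\Psi^N\Big|=C|\vartheta_X(\tau)|+o(1)\quad\text{in }L^2(-T,T),
\end{equation}
where $C>0$, $X=2LN/\pi$, $\tau=\pi t/(8L^2)$, and
$$\vartheta_X(\tau)=X^{-\frac12}\sum_l\beta(l)\,\tilde w(l/X)\,\mathrm e(l\alpha-l^2\tau).$$
Here $\tilde w(r)=w(r)/r$, $\alpha=-d/(4L)$ is irrational, and $\beta$ is $4$--periodic and not identically zero. The next lemma is a variant of classical results on large theta sums \cite{FJK}.

\begin{lemma}\label{lem:theta}
For each $K$ there is $c_K>0$ such that, for every interval $J$ and all large $X$, we have $|\{\tau\in J:|\vartheta_X(\tau)|>K\}|\ge c_K|J|$.
\end{lemma}

\begin{proof}
Write $\beta(l)=\sum_{r=0}^3\beta_r\mathrm e(rl/4)$. Shifting $\alpha$ by a multiple of $\frac14$, we may assume $\beta_0\neq0$. Let $R$ be large. Consider odd $q\in[X/(2R),X/R]$ with $\operatorname{dist}(q\alpha,\Z)\le R^{-2}$, and $\tau=a/q+yX^{-2}$ with $(a,q)=1$ and $0\le y\le\frac1{100}$. Poisson summation gives
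$$\vartheta_X(\tau)=\Big(\frac Xq\Big)^{\frac12}\sum_r\beta_r\sum_{j\in\Z}G_j\int\tilde w(\xi)\,\mathrm e\Big(-y\xi^2-\frac Xq\Big(j-q\alpha-\frac{qr}4\Big)\xi\Big)d\xi,$$
where the $G_j$ are normalized Gauss sums of modulus one. For $r=0$ and the integer $j$ nearest to $q\alpha$, the integral has modulus $\sim1$. In all other terms $|j-q\alpha-qr/4|\ge\frac15$, and these terms sum to $O(1/R)$. So $|\vartheta_X(\tau)|\ges R^{1/2}$.

By Weyl's equidistribution theorem the admissible $q$ have positive density. Since $\sum_{q\le Q}q/\varphi(q)\les Q$, they satisfy $\sum\varphi(q)\ges_RX^2$. The corresponding intervals in $\tau$ are disjoint, and for each $q$ there are $(1+o(1))|J|\varphi(q)$ of them in $J$.
\end{proof}

By \eqref{theta} and Lemma~\ref{lem:theta}, for each $K$ the set of $t$ such that $|\int u(t)\Psi^{N_i}|>K$ for infinitely many $i$ occupies a fixed positive proportion of every interval. By the Lebesgue density theorem it has full measure. This proves Proposition~\ref{prop:res}.

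\subsection{A box with a dense set of foci}
A long passage near a hyperbolic orbit makes any transversal wave front converge to the unstable one. This allows us to close up resonators with arbitrarily small perturbations. Such passages are used to produce degenerate periodic orbits in \cite{GTS,Ca}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Start with the ellipse with vertices $A_\pm=(\pm1,0)$ and foci $F_\pm=(\pm\frac14,0)$. Let $\mathcal R$ be the reflection in the minor axis and $T$ the billiard map on oriented lines. The map $T$ is analytic and area preserving. It preserves the product $\mathcal I$ of the signed distances from the foci to the line, and it sends lines through $F_\pm$ to lines through $F_\mp$.

The major axis, oriented toward $A_+$, is a hyperbolic fixed point of $T^2$ with multiplier $\Lambda=\frac{25}9$. Its stable and unstable curves consist of the lines through $F_+$ and $F_-$, respectively. By Moser's theorem \cite{Mo} there are local analytic coordinates in which
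$$T^2(\xi,\eta)=(\xi e^{-g(\xi\eta)},\eta e^{g(\xi\eta)}),\qquad e^{g(0)}=\Lambda .$$
By invariance, $\mathcal I$ is a function of $\xi\eta$, and this function has nonzero derivative at $0$. Choose signs so that the positive half axes correspond to lines arriving at the upper half of the ellipse.

Let $\ell_*$ be the line from $F_-$ to the top vertex $z_0$. The upper reflection points $z_j$, $j\in\Z$, of its trajectory satisfy $\mathcal Rz_j=z_{-j}$. As $j\to\infty$ the points $z_{-j}$ tend to $A_+$, and the ratio of consecutive heights tends to $\frac9{25}$. Fix a large $j$, and let $p$ be the point of the ellipse near $A_+$ whose height is $\frac9{10}$ of that of $z_{-j}$. The line from $F_-$ to $p$ has coordinates $(0,\eta_*)$.

Near $A_+$ the ellipse is $x_1=1-\frac8{15}x_2^2+O(x_2^4)$. Hence the line through $p$ orthogonal to $p-F_-$ cuts off an arc whose heights are between $\frac12+o(1)$ and $1$ times that of $p$. Let $\mathcal K$ be the compact set consisting of $A_\pm$, the reflection points of $\ell_*$, the reflection points of $(0,\eta_*)$ preceding $p$, and the images of these under $\mathcal R$. Since $\frac9{25}<\frac9{20}$, the arc misses $\mathcal K$.

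Enlarge the arc slightly. Its endpoints then lie strictly on the inner side of the cutting line. So we can replace it by a positively curved arc with the same germs at the ends, which contains a circular arc $\Gamma_+$ through $p$ centered at $F_-$. Make the symmetric change near $A_-$, and let $\Gamma_-=\mathcal R\Gamma_+$. The resulting box agrees with the ellipse near $\mathcal K$.

Let $G_+$ be the reversal of a line followed by $T^{2j-1}$, and let $G_-=\mathcal RT^{2j}$. Both maps preserve $\mathcal I$, and both send $\ell_*$ to the same point $(\xi_*,0)$. Let $\mathcal U$ be a small disc around a point between $F_-$ and $z_0$. For $x\in\mathcal U$, the lines through $x$ near $\ell_*$ can be parametrized by $\mathcal I$, and hence by the common value $\iota$ of $\xi\eta$ at their two images. Call them $\ell(x,\iota)$, and write $G_\pm\ell(x,\iota)=(\xi_\pm,\iota/\xi_\pm)$. Put $\iota=\xi_*s\Lambda^{-n}$ with $s$ near $\eta_*$. As $n\to\infty$,
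\begin{equation}\label{lambda}
T^{2n}G_\pm\ell(x,\iota)=\Big(\xi_\pm e^{-ng(\iota)},\frac{\iota e^{ng(\iota)}}{\xi_\pm}\Big)\longrightarrow\big(0,s\,r_\pm(x)\big),\qquad r_\pm(x)=\frac{\xi_*}{\xi_\pm(x,0)},
\end{equation}
in $C^\infty$ as functions of $s$. The numbers $r_\pm(x)$ are as close to $1$ as we wish if $\mathcal U$ is small. The normal form also shows that, for large $n$, all earlier reflections occur near $\mathcal K$, where the boundary is unchanged. Thus these rays through $x$ reach $\Gamma_+$ in the past and $\Gamma_-$ in the future. By \eqref{lambda}, their orthogonal trajectories there converge to $\Gamma_\pm$ in $C^\infty$.

Let $(x_i)$ be dense in $\mathcal U$. Suppose that at earlier stages we have used finitely many closed subarcs of $\Gamma_\pm$, of sufficiently small total length. Then there is a short interval of $s$ for which both limiting arrival points in \eqref{lambda}, with $x=x_i$, avoid those subarcs. For large $n$, a perturbation of $C^i$ norm at most $2^{-i}\eps$ on two new short subarcs makes the boundary orthogonal to the rays at both ends, for $s$ in a smaller interval.

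This family satisfies (a) and (c). For (b), note that the pencil of all lines through $x_i$ is a closed analytic curve. Along each of its iterates under $T$, the direction and the reflection point have degree one, so their derivatives have finitely many zeros. At the two ends, $p'\ne0$ by \eqref{lambda}. Thus (b) holds near a suitable $s_0$. Apply Proposition~\ref{prop:res}, with a perturbation equally small and supported in the new subarc of $\Gamma_-$.

The perturbations have disjoint supports and miss all the intermediate reflection arcs. For small $\eps$ their sum defines a $C^\infty$ box with positively curved boundary, and Proposition~\ref{prop:res} applies at every $x_i$. So for a.e.~$t$ the density is essentially unbounded on every square $Q\subset\mathcal U$.

By Theorem~\ref{thm:upper}, for a.e.~$t$ the density is continuous on a.e.~horizontal and vertical line. If its essential range on $Q$ had a gap, the indicator function of the set where it lies above the gap would be constant on a.e.~such line. It would then be constant a.e.~on $Q$, which is absurd. The essential range is therefore a half line. Consequently the closure of the graph contains $\{x\}\times[\rho(t,x),\infty)$ for a.e.~$x\in\mathcal U$. It has positive volume, and so the graph has dimension $3$.
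\end{proof}

\end{document}
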